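\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\clif}{\mathcal{C}\ell_{0,n}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\SFr}{S\mathrm{Fr}}
\newcommand{\DHor}{D\mathrm{Hor}}
\newcommand{\SHor}{S\mathrm{Hor}}
\newcommand{\ol}{\overline}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\title{The Lipschitz Spinor-Horosphere Correspondence via First Columns}
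\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zymaris \cite{Zymaris} recently extended the spinor-horosphere correspondence of Mathews \cite{Mathews} to hyperbolic space of every dimension, matching two-component Lipschitz spinors with spin multiflags and with spin decorated horospheres.

We give a short proof of this theorem, for the same maps and starting from the definitions. The Clifford matrices form the spin frame bundle of hyperbolic space, and the spin decoration belonging to a spinor is the set of Clifford matrices having that spinor as first column.

The upper half-space formulae, the formula for lambda lengths, and the noncommutative Ptolemy relation follow in a few lines each.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Background}
A non-zero pair of complex numbers determines a flag on the light-cone of Minkowski space, and the flag determines the pair up to sign. This is the picture of a spinor developed by Penrose and Rindler \cite{PenroseRindler}. A point of the light-cone in turn determines a horosphere, as in Penner's work on lambda lengths \cite{Penner}. Mathews \cite{Mathews} joined the two constructions and accounted for the sign, obtaining a bijection between non-zero complex spinors and spin decorated horospheres in $\hyp^3$. Mathews and Varsha \cite{MathewsVarsha} found the quaternionic analogue in $\hyp^4$.

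In higher dimensions the part of $SL(2,\C)$ is played by the Clifford matrices of Vahlen \cite{Vahlen}, Maass \cite{Maass} and Ahlfors \cite{Ahlfors}. With these, Zymaris \cite{Zymaris} proved the correspondence in $\hyp^{n+2}$ for all $n$; we know of no other proof in this generality. His argument follows a spinor through each construction in turn. It determines the Lie algebra of the Lipschitz group, decomposes the tangent spaces of the manifold of spinors, and studies the derivative of the map to the light-cone to obtain conformality and equivariance. It then characterises parabolic translations, and carries line fields through the ball model to the upper half-space. The relation between Clifford matrices and isometries is quoted from Ahlfors.

There is also a group-theoretic view of decorations. Zickert \cite[\S3]{Zickert} identifies horospheres in $\hyp^3$ carrying a Euclidean structure with cosets of the unipotent subgroup of $PSL(2,\C)$, and the decorated flags of Fock and Goncharov \cite{FockGoncharov} are cosets of the same kind. We show that this view, applied to the spin frame bundle, makes all of the steps just listed unnecessary. We also prove what we need about Clifford matrices, so that no result of \cite{Zymaris} or \cite{Ahlfors} is assumed.

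\subsection{Key Results}
The four theorems below are those of \cite{Zymaris}; our contribution is the proof. Fix $n\geq0$. We write $V$, $\Gamma$, $S$ and $G$ for the paravectors, the Lipschitz group, the Lipschitz spinors and the Clifford matrices, which are denoted $\$\R^{n+1}$, $\$\Gamma_{n+1}$, $S\$\Gamma_{n+1}$ and $SL(2,\$\Gamma_{n+1})$ in that paper. The first theorem describes the map $\Phi$ from spinors to decorated horospheres.

\begin{theorem*}[Explicit Correspondence]
Let $(\xi,\eta)\in S$. In the upper half-space, $\Phi(\xi,\eta)$ has the following form.
\begin{itemize}
\item For $\eta\neq0$ it is the sphere of diameter $|\eta|^{-2}$ touching the boundary at $\xi\eta^{-1}$. At its highest point the $j$th line field has direction $\eta'i_j\ol\eta$.
\item For $\eta=0$ it is the horizontal plane at height $|\xi|^2$, centred at $\infty$. The $j$th line field has direction $\xi i_j\xi^*$.
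\end{itemize}
\end{theorem*}

\noindent The main theorem includes spin.

\begin{theorem*}[Generalised Correspondence]
The maps $\Phi_1$ from spinors to multiflags and $\Phi_2$ from multiflags to decorated horospheres lift to explicit $G$-equivariant diffeomorphisms
\[S\xrightarrow{\ \widetilde\Phi_1\ }\widetilde{\MF}\xrightarrow{\ \widetilde\Phi_2\ }\SHor\]
between Lipschitz spinors, spin multiflags, and spin decorated horospheres in $\hyp^{n+2}$.
\end{theorem*}

\noindent The reason is as follows. Let $P\subset G$ be the group of upper triangular matrices with ones on the diagonal. Two Clifford matrices have the same first column exactly when they lie in the same coset $AP$, so $S=G/P$. On the other hand $G$ is the spin frame bundle, and $P$ slides a spin frame along a horosphere, so the cosets $AP$ \emph{are} the spin decorations. Multiflags form the space $G/{\pm P}$, whose connected double cover is again $G/P$.

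In this description, the motion which defines a lambda length is right multiplication by a single matrix. That gives the remaining two results without case-by-case computations or quasideterminants.

\begin{theorem*}[Lambda Lengths]
If two spin decorated horospheres correspond to $(\xi_1,\eta_1)$ and $(\xi_2,\eta_2)$, then the lambda length from the first to the second is $\lambda_{12}=\xi_1^*\eta_2-\eta_1^*\xi_2$.
\end{theorem*}

\begin{theorem*}[Ptolemy Relation]
For any four spin decorated horospheres such that the inverses below exist,
\[\lambda_{31}^{-1}\lambda_{23}^*\lambda_{42}^{-1}\lambda_{14}^*+\lambda_{31}^{-1}\lambda_{43}^*\lambda_{24}^{-1}\lambda_{12}^*=1.\]
\end{theorem*}

\subsection{Acknowledgements}
The definitions are taken from \cite{Zymaris}, where they extend those of \cite{Mathews,MathewsVarsha}. Several of our ingredients also appear in \cite{Zymaris}: the factorisation \eqref{eq:transitive} and its use for the explicit formulae, the matrix \eqref{eq:section}, the stabiliser of a spinor, and the observation that spin frames form a $G$-torsor. The saving comes from proving these first and deducing everything else from them. Lemma \ref{lem:spin}, the generators of $G$, and Proposition \ref{prop:frames} are classical \cite{Vahlen,Maass,Ahlfors,EGM}. In dimension three and without spin, the description of decorations as cosets and the antidiagonal form \eqref{eq:relative} for a pair of cosets are in \cite[\S3]{Zickert}. Noncommutative Ptolemy relations of the above shape go back to Berenstein and Retakh \cite{BerensteinRetakh}.

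\section{Paravectors, Spinors, and Clifford Matrices}
\label{sec:algebra}
In this section we identify $S$ with $G/P$. Throughout the paper we assume the elementary geometry of the hyperboloid and upper half-space models, and three textbook facts.
\begin{enumerate}[label=(F\arabic*)]
\item Every rotation of $\R^m$ is a product of an even number, at most $m$, of reflections in hyperplanes.
\item A closed subgroup of $GL(m,\R)$ is an embedded Lie subgroup. If a Lie group $G$ acts smoothly and $K$ is the stabiliser of a point, the orbit map induces an injective immersion of $G/K$. A transitive $G$-set with closed stabiliser $K$ has exactly one smooth structure making the action smooth, namely that of $G/K$. See \cite[Chapters 20--21]{Lee}.
\item The fundamental group of $SO(m)$ is $\mathbb Z$ for $m=2$ and $\mathbb Z/2$ for $m\geq3$. A manifold homotopy equivalent to $SO(m)$, $m\geq 2$, therefore has exactly one connected double cover up to isomorphism. An action of a connected group has at most one continuous lift to an action on a given cover.
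\end{enumerate}

\subsection{The Lipschitz Group}
The real algebra $\clif$ has anticommuting generators $i_1,\dots,i_n$ with $i_j^2=-1$. Let $a\mapsto a'$ be the automorphism negating the generators, let $a\mapsto a^*$ be the antiautomorphism fixing them, and put $\ol a=(a')^*$. The \emph{paravectors} form the Euclidean space $V$ with orthonormal basis $1,i_1,\dots,i_n$. They satisfy
\begin{equation}\label{eq:polar}
x^*=x,\qquad u\ol x+x\ol u=2\,u\cdot x\qquad(u,x\in V).
\end{equation}
In particular $x\ol x=|x|^2$, so the products of non-zero paravectors form a group, the \emph{Lipschitz group} $\Gamma$. On $\Gamma$ the quantity $|a|^2=a\ol a=\ol aa$ is positive and multiplicative. The three involutions preserve both $\Gamma$ and $|a|$.

\begin{lemma}\label{lem:spin}
For $a\in\Gamma$, the map $\sigma(a):x\mapsto axa^*$ acts on $V$ as $|a|^2$ times a rotation. The homomorphism $\sigma$ maps $\Spin(n+1)=\{a\in\Gamma:|a|=1\}$ onto $SO(V)$ with kernel $\{\pm1\}$. The group $\Spin(n+1)$ is compact, and it is connected if $n\geq1$.
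\end{lemma}

\begin{proof}
For a unit paravector $u$, let $r_u$ be the reflection of $V$ in $u^\perp$, so that $r_1(x)=-\ol x$. By \eqref{eq:polar},
\[uxu=-\ol x+2(u\cdot\ol x)u=r_ur_1(x).\]
This proves the first claim. It also gives $\sigma(uw^{-1})=r_ur_w$ for unit paravectors $u,w$, so $\sigma$ is onto by (F1).

If $a$ is in the kernel then $aa^*=1=a\ol a$, so $a=a'$ and $a$ commutes with every $i_j$. Conjugation by $i_j$ negates the even monomials containing $i_j$ and fixes the other even monomials. Hence $a$ is real, and $a=\pm1$. By (F1), every element of $\Spin(n+1)$ is now, up to sign, a product of at most $n+1$ unit paravectors. As $\pm1$ are unit paravectors, the group is a continuous image of a product of $n+1$ spheres of dimension $n$.
\end{proof}

\noindent We call an ordered orthonormal $n$-tuple in $V$ an \emph{$n$-frame}. Since $\dim V=n+1$, the group $SO(V)$ acts simply transitively on $n$-frames.

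\subsection{Spinors as First Columns}

\begin{definition}[Spinors and Clifford Matrices]\label{def:spinor}
A \emph{Lipschitz spinor} is a non-zero column $\kappa=(\xi,\eta)$ with $\xi,\eta\in\Gamma\cup\{0\}$ and $\xi\ol\eta\in V$. These form the set $S$. The \emph{bracket} of two columns is
\[\{\kappa_1,\kappa_2\}=\xi_1^*\eta_2-\eta_1^*\xi_2.\]
The set $G$ of \emph{Clifford matrices} consists of all $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with entries in $\Gamma\cup\{0\}$ such that $a^*d-c^*b=1$ and $ab^*,cd^*,c^*a,d^*b\in V$.
\end{definition}

\noindent For $\xi,\eta\in\Gamma\cup\{0\}$ we have
\begin{equation}\label{eq:ratio}
\xi\ol\eta\in V\iff\eta^*\xi\in V.
\end{equation}
This is trivial if $\eta=0$. Otherwise put $x=\xi\eta^{-1}$; then $\xi\ol\eta=|\eta|^2x$ and $\eta^*\xi=\eta^*x\eta$, so by Lemma \ref{lem:spin} both sides say that $x\in V$. Thus the spinors are the columns $(\xi,0)$ and $(x\eta,\eta)$ with $\xi,\eta\in\Gamma$ and $x\in V$.

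Put $\kappa_0=(1,0)$. For $v\in V$, $a\in\Gamma$ and $\theta\in\R$, define the Clifford matrices
\[P_v=\mat1v01,\qquad M_a=\mat a00{a^{*-1}},\qquad R_\theta=\mat{\cos\theta}{-\sin\theta}{\sin\theta}{\cos\theta},\qquad R=R_{\pi/2},\]
and let $P=\{P_v:v\in V\}$.

\begin{proposition}\label{prop:columns}
The set $G$ is a connected Lie group, generated by the $P_v$, the $M_a$ and $R$. It preserves $S$ and the bracket. The set $S$ is a submanifold of $\clif^2$, and the first column map
\[G/P\longrightarrow S,\qquad AP\longmapsto A\kappa_0\]
is an equivariant diffeomorphism.
\end{proposition}

\begin{proof}
Let $E$ be the group with the stated generators. Let $G_1$ be the set of matrices whose columns $\kappa,\tau$ are spinors with $\{\kappa,\tau\}=1$. By \eqref{eq:ratio}, $G\subseteq G_1$. We first show that $G_1=E=G$.

Substitution shows that each generator preserves the bracket. Each also preserves $S$. For $R(\xi,\eta)=(-\eta,\xi)$ this holds because $\eta\ol\xi$ is the conjugate of $\xi\ol\eta$. The matrices $P_v$ and $M_a$ preserve the set of columns $(\xi,0)$, and they send $(x\eta,\eta)$ to columns of the same form with $x$ replaced by $x+v$ and $\sigma(a)x$. The inverses $P_{-v}$, $M_{a^{-1}}$, $R^3$ are products of generators, so $E$ preserves $S$ and the bracket, and $E\subseteq G_1$. Moreover $E$ is transitive on $S$, since
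\begin{equation}\label{eq:transitive}
(\xi,0)=M_\xi\kappa_0,\qquad(\xi,\eta)=P_{\xi\eta^{-1}}M_{\eta^{*-1}}R\,\kappa_0\quad(\eta\neq0).
\end{equation}

Given $A\in G_1$, choose $B\in E$ with $B\kappa_0=A\kappa_0$. Then $B^{-1}A\in G_1$ has first column $\kappa_0$. Its second column $(b,d)$ has $d=1$ by the bracket condition, and then $b\in V$. So $A\in BP$. This shows that $G_1=E$ and that the stabiliser of $\kappa_0$ is $P$. For $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in E$, invariance of the bracket gives
\[\mat{d^*}{-b^*}{-c^*}{a^*}A=I.\]
The left factor is $A^{-1}\in G_1$, and \eqref{eq:ratio} applied to its columns gives $cd^*,ab^*\in V$. Hence $E=G$.

By Lemma \ref{lem:spin} the cone $\Gamma\cup\{0\}=[0,\infty)\cdot\Spin(n+1)$ is closed. So $G$ is a closed group of real linear maps of $\clif^2$, and is a Lie group. Its identity component contains $P_v$, $R$ and $M_{-1}=R^2$. It also contains $M_u$ for each non-zero $u\in V$, because one of $\pm u$ is joined to $1$ by a segment avoiding $0$. Thus $G$ is connected.

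Finally, for $\kappa=(\xi,\eta)\in S$ put $\check\kappa=(\eta',-\xi')$ and $|\kappa|^2=|\xi|^2+|\eta|^2$. Then $\check\kappa\in S$ and $\{\kappa,\check\kappa\}=-|\kappa|^2$, so
\begin{equation}\label{eq:section}
A_\kappa=\begin{pmatrix}\kappa&-\check\kappa/|\kappa|^2\end{pmatrix}\in G.
\end{equation}
The injective immersion $G/P\to\clif^2$ has image $S$ and continuous inverse $\kappa\mapsto A_\kappa P$, so it is an embedding.
\end{proof}

\begin{remark}
In \cite[\S1.4]{Zymaris} the rows of a Clifford matrix are also said to be spinors. This can fail for $n\geq2$: the first row $(a,b)$ of $M_{1+i_1}P_{i_2}$ has $a\ol b=-2i_1i_2$. Only columns are used here.
\end{remark}

\section{Minkowski Space, Frames, and Multiflags}
\label{sec:minkowski}
Frames, multiflags and decorated horospheres all lie over the light-cone, on which $G$ is transitive. It will therefore be enough to examine each of them over a single null vector.

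\subsection{The Action on Minkowski Space}
For $s,t\in\R$ and $x\in V$, write $[s,x,t]=\left(\begin{smallmatrix}s&x\\\ol x&t\end{smallmatrix}\right)$. The point $(T,Z;X)$ of $\R^{1,n+2}$ is identified with $\frac12[T+Z,X,T-Z]$. The form $T^2-Z^2-|X|^2$ then becomes $4(st-|x|^2)$, and we denote its polarisation by $(\cdot\,|\,\cdot)$. The future light-cone $L^+$ and the hyperboloid $\hyp^{n+2}$ consist of the points with $T>0$ and with norm $0$ and $1$ respectively. Lengths of spacelike vectors are measured with $-(\cdot\,|\,\cdot)$. Put
\[p_0=[1,0,0],\qquad q_0=\tfrac12[1,0,1],\qquad\partial_Z=p_0-q_0,\qquad\partial_y=\tfrac12[0,y,0]\quad(y\in V).\]
The usual upper half-space coordinates on $\hyp^{n+2}$ are $x=X/(T-Z)$ and $z=1/(T-Z)$; they agree with those of \cite{Zymaris}. The point with coordinates $(x,z)$ is
\begin{equation}\label{eq:uhs}
q(x,z)=\frac1{2z}\big[\,|x|^2+z^2,\ x,\ 1\,\big].
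\end{equation}
Thus $q_0=q(0,1)$ and $(q(x,z)\,|\,p_0)=1/z$.

Let $A\in G$ act by $A.p=ApA^\dagger$, where $A^\dagger$ is the transpose of $\ol A$. Multiplying out with \eqref{eq:polar} gives the middle column below, and \eqref{eq:uhs} then gives the last.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
&\text{image of }[s,x,t]&\text{image of }(x,z)\\\hline
P_v&[\,s+2v\cdot x+t|v|^2,\ x+tv,\ t\,]&(x+v,\ z)\\
M_a&[\,|a|^2s,\ |a|^{-2}\sigma(a)x,\ |a|^{-2}t\,]&(\sigma(a)x,\ |a|^2z)\\
R&[\,t,\ -\ol x,\ s\,]&(-\ol x,\ z)/(|x|^2+z^2)
\end{array}
\end{equation}
Each generator preserves $\R^{1,n+2}$ and $st-|x|^2$. Being connected, $G$ therefore preserves $L^+$ and acts on $\hyp^{n+2}$ by orientation-preserving isometries.

\begin{lemma}\label{lem:cone}
The group $G$ is transitive on $L^+$. The stabiliser of $p_0$ consists of the matrices $M_aP_v$ with $a\in\Spin(n+1)$ and $v\in V$.
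\end{lemma}

\begin{proof}
The map $\phi_1(\kappa)=\kappa\kappa^\dagger=[\,|\xi|^2,\xi\ol\eta,|\eta|^2\,]$ from $S$ to $L^+$ is equivariant. It is onto, since $[s,x,t]\in L^+$ is the image of $(x,t)/\sqrt t$ if $t>0$, and of $(\sqrt s,0)$ if $t=0$. The preimage of $p_0$ consists of the spinors $(a,0)=M_a\kappa_0$ with $|a|=1$. Now apply Proposition \ref{prop:columns}.
\end{proof}

\subsection{Clifford Matrices as Spin Frames}
Orient $\hyp^{n+2}$ by declaring the basis
\[f_0=(\partial_Z,\partial_{i_1},\dots,\partial_{i_n},\partial_1)\]
at $q_0$ to be positive. A \emph{frame} is a positive orthonormal basis of a tangent space. The frames form a manifold $\Fr\cong\hyp^{n+2}\times SO(n+2)$, and its connected double cover is the \emph{spin frame bundle} $\SFr$.

\begin{proposition}\label{prop:frames}
The group $G$ is transitive on $\Fr$, and the stabiliser of $f_0$ is $\{\pm I\}$.
\end{proposition}

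\begin{proof}
Send a frame at $q$ with first vector $N$ to $q+N\in L^+$. This map is equivariant, so by Lemma \ref{lem:cone} we need only consider the action of the matrices $M_aP_v$ on the frames with $q+N=p_0$. For such a frame $(q\,|\,p_0)=1$, so $q=q(x,1)$ for some $x\in V$, and $N=p_0-q$ is the upward unit vector. The frame is determined by $x$ and by its next $n$ vectors, which form an $n$-frame $(y_j)$ in $V$. For $M_aP_v.f_0$ these data are $x=\sigma(a)v$ and $y_j=\sigma(a)i_j$. By Lemma \ref{lem:spin}, every choice of data comes from exactly two pairs $(\pm a,v)$.
\end{proof}

\noindent So $A\mapsto A.f_0$ is a connected double cover $G\to\Fr$. By (F3), once a spin frame over $f_0$ has been chosen to correspond to $I$, we have an identification
\begin{equation}\label{eq:spinframes}
\SFr=G,
\end{equation}
under which $G$ acts on spin frames by left multiplication.

\subsection{Multiflags}

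\begin{definition}[Multiflags]
Let $p\in L^+$, and let $v_1,\dots,v_n$ be mutually orthogonal vectors of $p^\perp\setminus\R p$. The \emph{multiflag} $[[p;v_1,\dots,v_n]]$ records the point $p$ and the $n$ planes $\R p+\R v_j$, each oriented modulo $\R p$ by $v_j$. The space of multiflags is $\MF$. For $\kappa\in S$ put
\[\Phi_1(\kappa)=[[\kappa\kappa^\dagger;w_1,\dots,w_n]],\qquad w_j=(D_\kappa\phi_1)(\check\kappa i_j)=\kappa(\check\kappa i_j)^\dagger+(\check\kappa i_j)\kappa^\dagger.\]
\end{definition}

\noindent A multiflag can be written uniquely with $p=T(q_0+N)$, where $T>0$ and $N,v_1,\dots,v_n$ are orthonormal in $q_0^\perp\cong\R^{n+2}$. Hence $\MF\cong\R^+\times SO(n+2)$. Its connected double cover is the space $\widetilde{\MF}$ of \emph{spin multiflags}. Let $F_0=[[p_0;\partial_{i_1},\dots,\partial_{i_n}]]$.

\begin{proposition}\label{prop:flags}
The group $G$ is transitive on $\MF$, the stabiliser of $F_0$ is $\pm P$, and $\Phi_1(A\kappa_0)=A.F_0$ for all $A\in G$. Thus $\Phi_1:S\to\MF$ is well defined, and is the smooth equivariant double cover $G/P\to G/{\pm P}$.
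\end{proposition}

\begin{proof}
Since $p_0^\perp=\{[s,y,0]\}$, the multiflags at $p_0$ are the $[[p_0;\partial_{y_1},\dots,\partial_{y_n}]]$, one for each $n$-frame $(y_j)$. By \eqref{eq:table}, $P_v$ fixes all of them, while $M_a$ with $|a|=1$ applies $\sigma(a)$ to the $y_j$. The first two claims follow from Lemmas \ref{lem:spin} and \ref{lem:cone}.

Let $\kappa=A\kappa_0$. Then $A\in A_\kappa P$, so $A.F_0=A_\kappa.F_0$. From \eqref{eq:section},
\[A_\kappa.p_0=\kappa\kappa^\dagger,\qquad A_\kappa.\partial_{i_j}=\frac{-\kappa i_j\check\kappa^\dagger+\check\kappa i_j\kappa^\dagger}{2|\kappa|^2}=\frac{w_j}{2|\kappa|^2}.\]
Hence $A_\kappa.F_0=\Phi_1(\kappa)$.
\end{proof}

\section{From Flags to Decorated Horospheres}
\label{sec:horospheres}

\subsection{Decorations}
The horospheres are the sets $H_p=\{q\in\hyp^{n+2}:(q\,|\,p)=1\}$, one for each $p\in L^+$. At $q\in H_p$ the tangent space is $p^\perp\cap q^\perp$, which is a complement to $\R p$ in $p^\perp$. The \emph{outward} unit normal, which points towards the centre of the horosphere, is $p-q$. The horosphere $H_{p_0}$ is the Euclidean space $z=1$, and $P$ is its group of translations.

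\begin{definition}[Decorated Horospheres]
A \emph{decoration} on a horosphere is an ordered $n$-tuple of mutually orthogonal oriented tangent line fields which are \emph{parallel}, that is, invariant under the translations of the horosphere. The space of decorated horospheres is $\DHor$. The map $\Phi_2$ takes a multiflag at $p$ to $H_p$, together with the oriented lines in which its $n$ planes meet each $T_qH_p$. Put $\Phi=\Phi_2\circ\Phi_1$.
\end{definition}

\begin{proposition}\label{prop:horospheres}
The map $\Phi_2$ is an equivariant diffeomorphism $\MF\to\DHor$. It takes $F_0$ to the plane $z=1$ with the constant directions $i_1,\dots,i_n$.
\end{proposition}

\begin{proof}
The construction uses only the Minkowski form, so it commutes with $G$. By Lemma \ref{lem:cone} it suffices to work over $p_0$. By \eqref{eq:uhs}, the horizontal vector $y\in V$ at the point $(x,1)$ is $\partial_y+(x\cdot y)p_0$. So $\Phi_2$ takes $[[p_0;\partial_{y_1},\dots,\partial_{y_n}]]$ to the plane $z=1$ with the constant directions $y_1,\dots,y_n$. This is a decoration, and every decoration of that plane arises from exactly one $n$-frame. Hence $\Phi_2$ is an equivariant bijection, and so a diffeomorphism by (F2).
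\end{proof}

\subsection{The Upper Half-Space Formulae}

\begin{theorem}[Explicit Correspondence]\label{thm:explicit}
If $\eta\neq0$, then $\Phi(\xi,\eta)$ has centre $\xi\eta^{-1}$, Euclidean diameter $|\eta|^{-2}$, and directions $\eta'i_j\ol\eta$ at its highest point. If $\eta=0$, it is the plane at height $|\xi|^2$ with directions $\xi i_j\xi^*$.
\end{theorem}

\begin{proof}
Since $\Phi$ is equivariant, we apply the matrices in \eqref{eq:transitive} to $\Phi(\kappa_0)=\Phi_2(F_0)$ and read the result from \eqref{eq:table}. For $\eta=0$ this is immediate.

For $\eta\neq0$, note that $R$ is inversion in the unit sphere followed by the reflection $x\mapsto-\ol x$. It takes the plane $z=1$ to the sphere of diameter $1$ touching the boundary at $0$. It fixes the highest point $(0,1)$ of that sphere, and the directions $i_j$ there. The similarity $P_{\xi\eta^{-1}}M_{\eta^{*-1}}$ then produces the stated centre and diameter, and the directions $\eta^{*-1}i_j\eta^{-1}=|\eta|^{-4}\eta'i_j\ol\eta$.
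\end{proof}

\section{Spin Lifts, Lambda Lengths, and the Ptolemy Relation}
\label{sec:spin}

\subsection{Spin Decorations as Cosets}

\begin{definition}[Spin Decorations]
The \emph{outward frame field} of a decorated horosphere $H$ consists of the outward normal, the $n$ unit vectors along the decoration, and the vector which completes these to a frame. A \emph{spin decoration} is a continuous lift $W^{out}:H\to\SFr$ of this field. It comes paired with an inward field $W^{in}$, obtained by turning $W^{out}$ through $\pi$ from its first vector towards its last. The space of spin decorated horospheres is $\SHor$.
\end{definition}

\noindent A spin decorated horosphere is determined by the image of $W^{out}$. Using \eqref{eq:spinframes}, we regard it as this subset of $G$.

\begin{theorem}[Generalised Correspondence]\label{thm:main}
The spin decorated horospheres are exactly the cosets $AP\subset G$. The map
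\[\widetilde\Phi:S\to\SHor,\qquad\widetilde\Phi(\kappa)=\{A\in G:A\text{ has first column }\kappa\}=A_\kappa P\]
is an equivariant diffeomorphism lifting $\Phi$. It is the composite of equivariant diffeomorphisms $\widetilde\Phi_1:S\to\widetilde{\MF}$ and $\widetilde\Phi_2:\widetilde{\MF}\to\SHor$ lifting $\Phi_1$ and $\Phi_2$.
\end{theorem}

\begin{proof}
The outward frame field of $\Phi(\kappa_0)$ is the constant field on $z=1$, whose value at $P_v.q_0$ is $P_v.f_0$. By Propositions \ref{prop:flags} and \ref{prop:horospheres}, every decorated horosphere is $\Phi(A\kappa_0)=A.\Phi(\kappa_0)$ for some $A\in G$. Its outward frame field is therefore $AP_v.q_0\mapsto AP_v.f_0$. This field has the two continuous lifts
\[AP_v.q_0\longmapsto AP_v,\qquad AP_v.q_0\longmapsto-AP_v,\]
and no others, because a horosphere is connected. Their images are the cosets $AP$ and $(-A)P$. Hence $\SHor=G/P$ as a $G$-set, and so as a manifold by (F2). The map $\widetilde\Phi$ is the inverse of the diffeomorphism in Proposition \ref{prop:columns}. It lifts $\Phi$, since $AP$ lies over $\Phi(A\kappa_0)$.

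By Proposition \ref{prop:flags}, $\Phi_1$ is a double cover of $\MF$ by the connected manifold $S=G/P$. By (F3) it lifts to a diffeomorphism $\widetilde\Phi_1:S\to\widetilde{\MF}$. This carries the action on $S$ to a lift of the action on $\MF$; such a lift is unique, so $\widetilde\Phi_1$ is equivariant. Finally $\widetilde\Phi_2=\widetilde\Phi\circ\widetilde\Phi_1^{-1}$ is an equivariant diffeomorphism lifting $\Phi_2$.
\end{proof}

\noindent A lift of a map on a connected space is fixed by its value at one point. So these are the maps of \cite{Zymaris}, for the same choices of base points.

\begin{remark}
The proof includes $n=0$. In that case \cite{Zymaris} describes spin decorations inside $\hyp^3$, as lifts of decorations with centre in $\R\cup\{\infty\}$ and direction $i=i_1$. By Theorem \ref{thm:explicit} with $n=1$, the direction is $i\ol\eta^{\,2}$, or $i\xi^2$ if $\eta=0$. The two conditions therefore hold exactly when $\xi$ and $\eta$ are real. Restricting Theorem \ref{thm:main} from $n=1$ to real spinors gives the correspondence in that convention too.
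\end{remark}

\subsection{Lambda Lengths}
A frame $(N,e_1,\dots,e_n,e_0)$ identifies $V$ with $N^\perp$ by $i_j\mapsto e_j$ and $1\mapsto e_0$. To \emph{rotate a spin frame by} $u\in\Spin(n+1)$, take a path $u_t$ from $1$ to $u$, rotate the underlying frame by $\sigma(u_t)$ through this identification, and lift the resulting path to $\SFr$. When $n=0$, rotation by $-1$ exchanges the two lifts of a frame.

\begin{lemma}\label{lem:moves}
Let $A\in G$ be a spin frame.
\begin{enumerate}[label=\roman*)]
\item Parallel transport through signed distance $\rho$ along its first vector gives $AM_{e^{\rho/2}}$.
\item Rotation by $u\in\Spin(n+1)$ gives $AM_u$. These are all the spin frames with the same base point and first vector as $A$.
\item Turning through $2\theta$ from its first vector towards its last gives $AR_\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The three operations commute with the action of $G$, so we may take $A=I$. The matrix $M_{e^{\rho/2}}$ acts as the dilation $(x,z)\mapsto e^\rho(x,z)$, which parallel transports $f_0$ along the vertical axis. The matrix $M_u$ fixes $q_0$ and $\partial_Z$, and sends $\partial_y$ to $\partial_{\sigma(u)y}$. The matrix $R_\theta$ fixes $q_0$ and each $\partial_{i_j}$, and sends $\partial_Z$ to $\cos2\theta\,\partial_Z+\sin2\theta\,\partial_1$. In each case the evident path of matrices starts at $I$ and covers the required path of frames, so it is the lift. (For $n=0$, note that $M_{-1}=-I$.) The last claim of ii) follows from Lemma \ref{lem:cone}, since $M_uP_v$ fixes $q_0$ only if $v=0$.
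\end{proof}

\begin{definition}[Lambda Length]
Let $(H_1,W_1)$ and $(H_2,W_2)$ be spin decorated horospheres. If their centres coincide, put $\lambda_{12}=0$. Otherwise let the geodesic from the first centre to the second meet $H_k$ at $q_k$, and let $\rho$ be the signed distance from $q_1$ to $q_2$. Parallel transport $W_1^{in}(q_1)$ to $q_2$. It then has the same first vector as $W_2^{out}(q_2)$, and is carried to it by rotation by a unique $u\in\Spin(n+1)$. Put $\lambda_{12}=e^{\rho/2}u$.
\end{definition}

\begin{theorem}[Lambda Lengths]\label{thm:lambda}
The lambda length from $\widetilde\Phi(\kappa_1)$ to $\widetilde\Phi(\kappa_2)$ is $\lambda_{12}=\{\kappa_1,\kappa_2\}$.
\end{theorem}

\begin{proof}
Suppose the centres differ, and let $A_k=W_k^{out}(q_k)\in G$. By Theorem \ref{thm:main}, $A_k$ has first column $\kappa_k$. By Lemma \ref{lem:moves} we have $W_1^{in}(q_1)=A_1R$, and the definition of $\lambda_{12}$ reads $A_2=A_1RM_{\lambda_{12}}$. That is,
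\begin{equation}\label{eq:relative}
A_1^{-1}A_2=\mat0{-\lambda_{12}^{*-1}}{\lambda_{12}}0.
\end{equation}
So $A_1^{-1}$ sends $\kappa_1,\kappa_2$ to $(1,0),(0,\lambda_{12})$, whose bracket is $\lambda_{12}$.

If the centres coincide, use $G$ to move them to $\infty$. Then $\eta_1=\eta_2=0$ by Theorem \ref{thm:explicit}, and the bracket vanishes.
\end{proof}

\begin{remark}
This formula depends on the orientation of $\hyp^{n+2}$, which \cite{Zymaris} leaves implicit. With the orientation opposite to ours, the last vector of $f_0$ is $-\partial_1$. Lemma \ref{lem:moves} then holds with $M_{u'}$ and $R_{-\theta}$, and the same proof gives $\lambda_{12}=-\{\kappa_1,\kappa_2\}'$. The other three theorems hold for either orientation.
\end{remark}

\subsection{The Ptolemy Relation}

\begin{theorem}[Ptolemy Relation]\label{thm:ptolemy}
Four spin decorated horospheres with $\lambda_{13}\neq0$ and $\lambda_{24}\neq0$ satisfy
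\[\lambda_{31}^{-1}\lambda_{23}^*\lambda_{42}^{-1}\lambda_{14}^*+\lambda_{31}^{-1}\lambda_{43}^*\lambda_{24}^{-1}\lambda_{12}^*=1.\]
\end{theorem}

\begin{proof}
Let $\kappa_1,\dots,\kappa_4$ be the corresponding spinors. Theorem \ref{thm:lambda} gives $\lambda_{jk}=\{\kappa_j,\kappa_k\}=-\lambda_{kj}^*$. By \eqref{eq:relative} we may assume that $\kappa_2=(1,0)$ and $\kappa_4=(0,\lambda_{24})$. If $\kappa_1=(\xi,\eta)$, then $\lambda_{41}=\lambda_{42}\xi$ and $\lambda_{21}=\eta$, so
\[\kappa_1=\kappa_2\,\lambda_{42}^{-1}\lambda_{41}+\kappa_4\,\lambda_{24}^{-1}\lambda_{21}.\]
Applying the right-linear map $\{\kappa_3,\cdot\}$ gives
\[\lambda_{31}=\lambda_{32}\lambda_{42}^{-1}\lambda_{41}+\lambda_{34}\lambda_{24}^{-1}\lambda_{21}=\lambda_{23}^*\lambda_{42}^{-1}\lambda_{14}^*+\lambda_{43}^*\lambda_{24}^{-1}\lambda_{12}^*.\]
Multiply on the left by $\lambda_{31}^{-1}$.
\end{proof}

\appendix
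\section*{Notation}
\begin{center}
\small
\begin{tabular}{ll}
\hline
\textbf{Algebra}&\\
$a'$, $a^*$, $\ol a$&Grade involution, reversal, Clifford conjugate\\
$V$, $\Gamma$, $S$, $G$&Paravectors, Lipschitz group, spinors, Clifford matrices\\
$\sigma(a)$, $\{\cdot,\cdot\}$&The map $x\mapsto axa^*$; the bracket\\
$P_v$, $M_a$, $R$&Generators of $G$; the $P_v$ form the subgroup $P$\\
$\check\kappa$, $A_\kappa$&The column $(\eta',-\xi')$; the matrix \eqref{eq:section}\\
\hline
\textbf{Geometry}&\\
$[s,x,t]$, $(x,z)$&Minkowski and upper half-space coordinates\\
$\kappa_0$, $p_0$, $q_0$, $f_0$, $F_0$&Base spinor, null vector, point, frame, multiflag\\
$\Fr$, $\SFr$&Frames and spin frames: $G/{\pm I}$ and $G$\\
$\MF$, $\DHor$&Multiflags and decorated horospheres: both $G/{\pm P}$\\
$\widetilde{\MF}$, $\SHor$&Their spin double covers: both $G/P$\\
\hline
\end{tabular}
\end{center}

\end{document}
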